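\documentclass[twoside,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mq}{\mathbb Q}
\newcommand{\mr}{\mathbb R}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\tg}{\widetilde g}
\newcommand{\te}{\widetilde e}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Low-lying zeros of quartic Hecke $L$-functions]{One level density of low-lying zeros of quartic Hecke $L$-functions with support in $(-4/3,4/3)$}
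\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the generalized Riemann hypothesis, we show that the one level density of the family of quartic Hecke $L$-functions of the Gaussian field is unitary for test functions whose Fourier transforms are supported in $(-4/3,4/3)$. Gao and Zhao obtained the range $(-20/19,20/19)$. It follows that at least $25\%$ of these $L$-functions are non-zero at the central point.
\end{abstract}

\maketitle

\section{Introduction}

According to N. Katz and P. Sarnak \cite{KS}, the zeros close to the central point in a family of $L$-functions should follow the eigenvalue statistics of a classical compact group. For the one level density, progress towards this conjecture is measured by the support allowed for the Fourier transform of the test function. Under the generalized Riemann hypothesis (GRH), the support $(-2,2)$ is known for quadratic characters. This is due to A. E. \"Ozl\"uk and C. Snyder \cite{OS} over $\mq$, and to P. Gao and L. Zhao \cite{GZ} over $\mq(i)$.

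For characters of higher order, going beyond $(-1,1)$ leads to sums of Gauss sums over primes, and the known ranges are much shorter. C. David and A. M. G\"ulo\u{g}lu \cite{DG} reached $(-13/11,13/11)$ for cubic characters of the Eisenstein field. For quartic characters of the Gaussian field, Gao and Zhao \cite[Theorem 1.3]{GZ} reached $(-20/19,20/19)$, building on work of S. J. Patterson \cite{P}. They deduced that at least $5\%$ of the central values are non-zero.

Several related results have appeared since. C. David, A. Dunn, A. Hamieh and H. Lin \cite{DDHL} lowered Patterson's exponent for quartic Gauss sums over primes from $19/20$ to $5/6$ for smooth sums, and conjectured that the true exponent is $3/4$. The one level density for the curves $y^2=x^3-dx$ with $d\in\mz$ is studied in \cite{DDFW}. Using mollifiers and no GRH, C. Castillo, A. de Faveri and A. Dunn \cite{CFD} obtained an unspecified positive proportion of non-vanishing for quartic characters of $\mq(i)$. A. Diaconu, B. Ion, V. Pa\c{s}ol and A. A. Popa \cite{DIPP} obtained the proportion $1/18$ over fields containing the eighth roots of unity.

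We consider the quartic family of \cite{GZ}. Put $\lambda=1+i$. For $0\ne\nu\in\mz[i]$, let $\psi_\nu$ be the Hecke character given by $\psi_\nu(n)=\leg{\nu}{n}_4$ for $n\equiv1\bmod\lambda^3$. Let
\[
C(X)=\{c\in\mz[i]:\ (c,\lambda)=1,\ c \text{ square-free},\ X\le N(c)\le 2X\}.
\]
The family consists of the characters $\psi_{\lambda^7c}$ with $c\in C(X)$, written $\chi_{(1+i)^7c}$ in \cite{GZ}. For an even Schwartz function $\phi$, set
\[
S(\psi,\phi)=\sum_j\phi\Big(\frac{\gamma_{\psi,j}\log X}{2\pi}\Big),
\]
where $\frac12+i\gamma_{\psi,j}$ runs over the non-trivial zeros of $L(s,\psi)$. We keep the cutoff $\Phi_X\ge0$ of \cite{GZ}. It is smooth and supported in $(1,2)$, equals $1$ on $(1+1/U,2-1/U)$ with $U=\log\log X$, and satisfies $\Phi_X^{(j)}\ll_jU^j$.

\begin{theorem}\label{main}
Assume GRH for the functions $L(s,\psi_\nu)$. If $\phi$ is an even Schwartz function and $\hat\phi$ has compact support in $(-4/3,4/3)$, then
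\[
\lim_{X\to\infty}\frac1{\#C(X)}\sum_{c\in C(X)}S(\psi_{\lambda^7c},\phi)\,\Phi_X\Big(\frac{N(c)}X\Big)=\int_\mr\phi(x)\,dx .
\]
\end{theorem}

\begin{corollary}
Assume GRH, and let $n_c$ be the order of vanishing of $L(s,\psi_{\lambda^7c})$ at $s=1/2$. As $X\to\infty$,
\[
\sum_{c\in C(X)}n_c\,\Phi_X\Big(\frac{N(c)}X\Big)\le\Big(\frac34+o(1)\Big)\#C(X)
\]
and
\[
\#\{c\in C(X):L(1/2,\psi_{\lambda^7c})\ne0\}\ge\Big(\frac14+o(1)\Big)\#C(X).
\]
\end{corollary}

\begin{proof}
Let $F\ge0$ be smooth, even and compactly supported in $(-2/3,2/3)$, and put $\phi=\hat F^2/\hat F(0)^2$. Under GRH we have $n_c\le S(\psi_{\lambda^7c},\phi)$. As $F$ approaches the characteristic function of the interval, $\int\phi=\int F^2/(\int F)^2$ tends to $3/4$. This gives the first assertion. The second follows because $\Phi_X(N(c)/X)=1$ for all but $o(X)$ of the $\asymp X$ elements of $C(X)$.
\end{proof}

For comparison, a bound $Y^\sigma$ for quartic Gauss sums over primes of norm about $Y$, uniform in the twist, would give the support $1/\sigma$ in the argument of \cite{GZ}. Thus a uniform version of the theorem of \cite{DDHL} would give $6/5$, and $4/3$ is what a uniform version of their conjecture would give. Theorem \ref{main} still falls short of the range $(-2,2)$ known in the quadratic case, and of the density conjecture itself.

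We now describe the proof. The main task is to estimate a sum of $\leg{c}{ab}_4$ in which $c,a,b$ have norms about $X,A,B$, with $A\le B$. Cauchy's inequality leads to a mean square over $b$. The inner sum can be written either with the variable $c$ or with its Poisson dual $k$, of norm about $K=AB/X$. In either form we apply Poisson summation in $b$, lengthen the dual sum by a factor $T$ by inserting fourth powers, and apply Poisson summation again. This replaces $B$ by $B/T$ at the cost of a factor $T^{3/4}$ and a diagonal term. One form of this step keeps $X$ fixed and the other keeps $K$ fixed. By alternating between them we keep the diagonal terms small until $B$ has come down to $A$, where the quadratic large sieve applies. The number $4/3$ comes from the case $A=B=K^2$.

Recursions based on Poisson summation and a change of length go back to D. R. Heath-Brown \cite{HB1,HB2}, and are developed further in \cite{BGL,dF}. Perfect powers account for the extra terms in the large sieve inequalities of those papers. To our knowledge, they are used as an amplifier in OpenAI's 2026 preprint on the quasi-Riemann hypothesis. The quadratic large sieve was applied to bilinear sums of quartic Gauss sums in \cite{DDHL}. Lemma \ref{unfold} is an elementary form of the Rankin--Selberg unfolding behind Diaconu's second moment \cite{Di}, and rests on the invariance of Kubota's symbol \cite{Ku}. Formula \eqref{hecke} is the Hecke relation for metaplectic Eisenstein series. The new ingredient is the alternating descent, which gives Proposition \ref{meanvalue}.

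\subsection{Notations}
An element of $\mz[i]$ is \emph{primary} if it is $1\bmod\lambda^3$. From now on the letters $a,c,d,e,f,k,l,m,n,q,r$ denote primary elements, $\varpi$ denotes a primary prime, and $\omega$ denotes a unit times a power of $\lambda$. A star on a sum restricts it to square-free elements. We write $\rad(\nu)$ for the product of the primary primes dividing $\nu$, and $\mu,\varphi,\Lambda$ for the usual arithmetic functions on $\mz[i]$. We put $\te(z)=\exp(2\pi i\,\Im z)$ and $\Phi=\Phi_X$.

All lengths and norms are $X^{O(1)}$. The notation $F\lesssim G$ means that $F\ll_\varepsilon X^\varepsilon G$ for every $\varepsilon>0$. A \emph{weight} is a smooth function $w$, which may depend on $X$, supported in a fixed compact subset of $(0,\infty)$ and with $w^{(j)}\lesssim1$ for each $j\geq0$. Estimates are uniform whenever the constants in their hypotheses are. Terms smaller than every power of $X$ are dropped.

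\section{Preliminaries}

\subsection{Quartic characters and Gauss sums}
Write $\chi_n(x)=\leg xn_4$, so that $\psi_\nu(n)=\chi_n(\nu)$. We have $\chi_m(-1)=1$ exactly when $m\equiv1\bmod4$, and quartic reciprocity reads
\begin{equation}\label{recip}
\chi_m(n)=\chi_n\big(\chi_m(-1)\,m\big).
\end{equation}
The character $\psi_\nu$ has period $\lambda^7\rad(\nu)$ on primary elements. It is principal only if $\nu$ is a fourth power. By \eqref{recip}, a character modulo $q$ of order dividing $4$ agrees on primary elements with some $\psi_\nu$ with $\rad(\nu)=\rad(q)$. Any function on the sixteen primary classes modulo $\lambda^7$ is a linear combination of the sixteen characters $\psi_\omega$.

Let $g(h,n)=\sum_{x\bmod n}\chi_n(x)\te(hx/n)$ and $\tg(n)=g(1,n)N(n)^{-1/2}$. Then $|\tg(n)|=\mu^2(n)$, and $g(0,n)=0$ unless $n$ is a fourth power. For $(x,n)=(m,n)=1$ we have (see \cite[Section 2.2]{GZ})
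\begin{equation}\label{gauss}
g(hx,n)=\overline\chi_n(x)g(h,n),\qquad g(h,mn)=\chi_m(n)\chi_n(m)g(h,m)g(h,n).
\end{equation}
For square-free $n$ and all $h$,
\begin{equation}\label{gauss2}
g(h,n)=\overline\chi_n(h)\tg(n)N(n)^{1/2},\qquad
\sum_{x\bmod n}\chi_n^2(x)\te(hx/n)=\chi_n(-1)\chi_n^2(h)N(n)^{1/2}.
\end{equation}

\subsection{The explicit formula and GRH}
For a character $\psi$ of our family, the explicit formula \cite[Lemma 2.6]{GZ} gives
\begin{equation}\label{explicit}
S(\psi,\phi)=\int_\mr\phi(x)\,dx-\frac1{\log X}\sum_n\frac{\Lambda(n)(\psi(n)+\overline\psi(n))}{N(n)^{1/2}}\,\hat\phi\Big(\frac{\log N(n)}{\log X}\Big)+O\Big(\frac1{\log X}\Big).
\end{equation}
We use GRH through the following standard consequence (cf.\ \cite[Section 5.7]{IK}). Let $F$ be one of $1,\log,\mu,\Lambda$, or the product of one of them with $\mu^2$. If $\nu$ is not a fourth power and $|t|\le X^{O(1)}$, then
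\begin{equation}\label{grh}
\sum_{N(n)\le x}F(n)\psi_\nu(n)N(n)^{it}\lesssim x^{1/2}.
\end{equation}
A condition $(n,m)=1$ may be added by replacing $\nu$ with $\nu m^4$.

\subsection{Poisson summation}
If $\theta$ is a function modulo $y\ne0$, put $\hat\theta(h)=\sum_{x\bmod y}\theta(x)\te(hx/y)$. For a Schwartz function $w$,
\begin{equation}\label{poisson}
\sum_{x\in\mz[i]}\theta(x)\,w\Big(\frac{N(x)}L\Big)=\frac L{N(y)}\sum_{h\in\mz[i]}\hat\theta(h)\,\check w\Big(\frac{N(h)L}{N(y)}\Big),
\end{equation}
where $\check w(t)=\iint w(u^2+v^2)\exp(-2\pi iv\sqrt t)\,du\,dv$. The function $\exp(-\pi t)$ is its own transform. If $w$ is a weight, then $t^j\check w^{(j)}(t)\lesssim(1+t)^{-J}$ for all $j,J\geq 0$. If $\theta$ is a product of functions $\theta_j$ to pairwise coprime moduli $y_j$, with $y=\prod y_j$, then
\begin{equation}\label{crt}
\hat\theta(h)=\prod_j\hat\theta_j\big(h\,(y/y_j)^{-1}\big),
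\end{equation}
the inverse being taken modulo $y_j$.

\subsection{Large sieves and Kubota's series}
For arbitrary complex numbers $z_n$,
\begin{align}
\sumstar_{N(m)\le V}\Big|\sumstar_{N(n)\le W}z_n\chi_n^2(m)\Big|^2&\lesssim(V+W)\sum_n|z_n|^2,\label{ls2}\\
\sumstar_{N(m)\le V}\Big|\sumstar_{N(n)\le W}z_n\chi_n(m)\Big|^2&\lesssim\big(V+W+(VW)^{2/3}\big)\sum_n|z_n|^2.\label{ls4}
\end{align}
The first inequality is proved in \cite{On,GL}; note that $\chi_n^2(m)=\chi_m^2(n)$. The second is \cite[Theorem 1.3]{BGL}.

For $\nu\ne0$, the series $\sum_n\tg(n)\overline\chi_n(\nu)N(n)^{-s}$ is holomorphic in $\Re s>1/2$, apart from a possible simple pole at $s=3/4$. It is $O_\varepsilon(N(\nu)^{1/4+\varepsilon}(1+|s|)^2)$ for $\Re s\ge1/2+\varepsilon$ and $|s-3/4|>1/8$. See \cite[p.~200]{P}, \cite[Lemma 4.2]{GZ} and \cite[Section 4]{DDHL}. Let $\rho(\nu)$ be the residue at $3/4$. By Mellin inversion, for every weight $w$,
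\begin{equation}\label{kubota}
\sum_n\tg(n)\overline\chi_n(\nu)\,w\Big(\frac{N(n)}L\Big)-\rho(\nu)L^{3/4}\int_0^\infty w(t)t^{-1/4}\,dt\lesssim L^{1/2}N(\nu)^{1/4}.
\end{equation}

\section{A descent inequality}

The results of this section are unconditional.

\subsection{A positive kernel}
Let $\chi$ be a character modulo $n$, induced by the primitive character $\chi^*$ of conductor $\mathfrak f$. Let $\cH(n,\chi)$ be the space of functions $\theta$ modulo $n$ such that $\theta(tx)=\chi(t)\theta(x)$ for all invertible $t$. We give it the norm $(N(n)^{-1}\sum_x|\theta(x)|^2)^{1/2}$. The functions
\[
\theta_r(x)=N(r)^{1/2}\chi^*(x/r)\one_{(x,n)=r},\qquad r\mid n/\mathfrak f,
\]
form an orthogonal basis, and their norms lie between $X^{-o(1)}$ and $1$. The map $\theta\mapsto N(n)^{-1/2}\overline{\hat\theta}$ preserves both $\cH(n,\chi)$ and its norm.

For $b=\omega n\neq0$, define
\[
\kappa_b(k,k')=\psi_\omega(k)\overline\psi_\omega(k')\sum_{\substack{t\bmod n\\k\equiv tk'\bmod n}}\chi_n(t),\qquad
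\|v\|_b^2=\sum_{k,k'}v(k)\overline{v(k')}\,\kappa_b(k,k').
\]
We also set $\kappa_0(k,k')=N(k)\one_{k=k'}$. Sorting $k$ and $k'$ by their greatest common divisors with $n$, we find that
\begin{equation}\label{norm}
\|v\|_b^2=\sum_{r\mid n/\mathfrak f(n)}\frac{\varphi(n)}{N(r)\varphi(n/r)}\Big|\sum_kv(k)\psi_\omega(k)\theta_r(k)\Big|^2 .
\end{equation}
Here $\mathfrak f(n)$ is the conductor of $\chi_n$, and the $\theta_r$ are the basis of $\cH(n,\chi_n)$. The coefficients lie between $X^{-o(1)}$ and $1$. Hence $\|\cdot\|_b$ is a seminorm, and
\begin{equation}\label{dual}
\sum_kv(k)\psi_\omega(k)\theta(k)\lesssim\|v\|_b\quad\text{for every $\theta\in\cH(n,\chi_n)$ of norm at most $1$.}
\end{equation}
In particular we may take $\theta=\chi_n$. For square-free $e$ we also have
\begin{equation}\label{restrict}
\|v\one_{e\mid\cdot}\|_b\le\|v(e'\,\cdot)\|_b,\qquad e'=e/(e,b).
\end{equation}
Indeed, the condition $(e,b)\mid k$ only deletes terms from \eqref{norm}, and $\kappa_b(e'k,e'k')=\kappa_b(k,k')$.

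The terms $r\neq1$ in \eqref{norm} are there to make the following identity exact. For $b\in\mz[i]$, put
\[
\sigma_b(c,c')=\sum_{\substack{x\bmod c,\ x'\bmod c'\\xc'-x'c\equiv b\bmod cc'}}\chi_c(x)\overline\chi_{c'}(x').
\]
As a function of $b$ modulo $cc'$, this has Fourier transform $g(h,c)\overline{g(h,c')}$.

\begin{lemma}\label{unfold}
If $k\equiv k'\bmod4$, then $\kappa_b(k,k')=\sum_{l\mid(k,k')}\sigma_b(k/l,k'/l)$ for all $b\in\mz[i]$.
\end{lemma}

\begin{proof}
The case $b=0$ follows from $\sigma_0(c,c')=\varphi(c)\one_{c=c'}$. Let $b=\omega n\ne0$, and write $c=k/l$ and $c'=k'/l$. The right side is a sum over $l$ and over pairs of primitive vectors $\mathbf v=(c,x)$, $\mathbf v'=(c',x')$ with $\det(\mathbf v',\mathbf v)=b$. Here $(x,x')$ is taken modulo multiples of $(c,c')$. Since $k$ and $k'$ are odd, the left side may be read as a sum over the invertible $t\bmod b$ with $k\equiv tk'\bmod b$.

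These two index sets are in bijection. Given $l,\mathbf v,\mathbf v'$, choose $\mathbf v''$ with $\det(\mathbf v',\mathbf v'')=1$. Then $\mathbf v=t\mathbf v'+b\mathbf v''$, where $t$ is invertible and unique modulo $b$, and $k\equiv tk'$. Conversely, given $t$, put $y=(k-tk')/b$ and $l=(k',y)$. Choose $\mathbf v'=(k'/l,x')$ and $\mathbf v''=(y/l,x'')$ of determinant $1$, and set $\mathbf v=t\mathbf v'+b\mathbf v''$. Other choices change $(x,x')$ by a multiple of $(c,c')$, and the two constructions are mutually inverse.

It remains to show that
\[
\chi_c(x)\overline\chi_{c'}(x')=\psi_\omega(c)\overline\psi_\omega(c')\chi_n(t).
\]
Replacing $(c,c')$ by $(c+16ux,c'+16ux')$ with $u\in\mz[i]$ changes neither side, nor $b$ or $t$. We may therefore assume that $(c,b)=1$. Then also $(c',b)=(c,c')=1$. From $xc'\equiv b\bmod c$ and $x'c\equiv-b\bmod c'$ we get
\[
\chi_c(x)\overline\chi_{c'}(x')=\chi_c(b)\overline\chi_{c'}(b)\cdot\overline\chi_c(c')\chi_{c'}(-c).
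\]
As $c\equiv c'\bmod4$, \eqref{recip} gives $\overline\chi_c(c')\chi_{c'}(-c)=1$ and $\chi_c(n)\overline\chi_{c'}(n)=\chi_n(c)\overline\chi_n(c')=\chi_n(t)$.
\end{proof}

Substituting $(fx,fx')$ for $(x,x')$ in $\sigma_{fb}$, we obtain
\begin{equation}\label{shift}
\kappa_{fb}(k,k')=\chi_f(k)\overline\chi_f(k')\kappa_b(k,k')\qquad\text{if $k\equiv k'\bmod4$ and $(f,kk')=1$.}
\end{equation}

\subsection{Two quadratic forms}
Let $\gamma$ and $\alpha$ be finitely supported sequences, with $\alpha$ supported on square-free elements. Define
\begin{align*}
\cD(\gamma,\alpha;B)&=\sum_{0<N(b)\le B}\|v_b\|_b^2,&
v_b(k)&=\gamma_k\sum_a\alpha_a\chi_a(kb^2),\\
\cQ(\gamma,\alpha;H)&=\sum_{\substack{l,h\\0<N(l^2h)\le H}}|Z_l(h)|^2,&
Z_l(h)&=\sum_{c,a}\gamma_{lc}\,\alpha_a\overline\chi_a(lch^2)\frac{g(h,c)}{N(c)}.
\end{align*}
Suppose that the cutoffs are replaced by Gaussians and that $b=0$ and $h=0$ are included. The coefficients of $\gamma_k\overline\gamma_{k'}\alpha_a\overline\alpha_{a'}$ in $\cD(\gamma,\alpha;B)$ and in $\cQ(\gamma,\overline\alpha;H)$ then become
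\begin{align*}
\Delta(B)&=\chi_a(k)\overline\chi_{a'}(k')\sum_b\kappa_b(k,k')\chi_{aa'}^2(b)\exp\Big(-\frac{\pi N(b)}B\Big),\\
\Theta(H)&=\overline\chi_{a'}(k)\chi_a(k')\sum_{l\mid(k,k')}\sum_h\frac{g(h,k/l)\overline{g(h,k'/l)}}{N(kk'/l^2)}\chi_{aa'}^2(h)\exp\Big(-\frac{\pi N(l^2h)}H\Big).
\end{align*}

\begin{lemma}\label{reciprocity}
Suppose that $k\equiv k'$ and $a\equiv a'$ modulo $4$, that $aa'$ is square-free, and that $(aa',kk')=1$. If $BH=N(kk'aa')$, then $\Delta(B)=BN(aa')^{-1/2}\Theta(H)$.
\end{lemma}

\begin{proof}
Insert Lemma \ref{unfold} and apply \eqref{poisson} modulo $cc'aa'$, where $c=k/l$ and $c'=k'/l$. By \eqref{crt}, \eqref{gauss} and \eqref{gauss2}, the Fourier transform of $\sigma_b(c,c')\chi_{aa'}^2(b)$ is
\[
\chi_c(aa')\overline\chi_{c'}(aa')\chi_{aa'}^2(cc')\cdot g(h,c)\overline{g(h,c')}\chi_{aa'}^2(h)N(aa')^{1/2}.
\]
Since $aa'\equiv1\bmod4$, the first three factors have product $\overline\chi_{aa'}(k)\chi_{aa'}(k')$. Multiplying this by $\chi_a(k)\overline\chi_{a'}(k')$ gives $\overline\chi_{a'}(k)\chi_a(k')$.
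\end{proof}

\subsection{Amplification by fourth powers}
Fix $\eta>0$ and put $T=X^\eta$. Let $\mathscr P$ be the set of primes $\varpi\equiv1\bmod4$ with $T^{1/4}/2<N(\varpi)\le T^{1/4}$. Then $\#\mathscr P\asymp T^{1/4}/\log T$.

\begin{lemma}\label{amplify}
Suppose that at least a third of the primes in $\mathscr P$ divide no element of the support of $\alpha$. Then
\[
\cQ(\gamma,\alpha;H)\lesssim T^{-1/4}\Av_m\cQ\big(\gamma(m^4\,\cdot),\alpha;TH\big),
\]
where $\Av_m$ is an average with respect to a probability measure independent of $\gamma$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $\varpi\nmid h$ be one of these primes, and put $\epsilon=g(h,\varpi)/N(\varpi)$. For $p\in\{0,2,4\}$ and $j\ge1$,
\[
\frac{g(h\varpi^p,\varpi^j)}{N(\varpi)^j}=
\begin{cases}
\epsilon&\text{if }(p,j)=(0,1)\text{ or }(4,5),\\
\overline\epsilon&\text{if }(p,j)=(2,3),\\
1-|\epsilon|^2&\text{if }(p,j)=(4,4),\\
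0&\text{otherwise.}
\end{cases}
\]
Also $g(h',\varpi^jc)=g(h',\varpi^j)g(h'\varpi^{2j},c)$ when $\varpi\nmid c$. Let $Z_{j,p}$ denote the sum $Z_{l\varpi^j}(h\varpi^p)$ restricted to $\varpi\nmid c$. Then
\begin{align*}
Z_l(h)&=Z_{0,0}+\epsilon Z_{1,2},& Z_l(h\varpi^4)&=Z_{0,0}+(1-|\epsilon|^2)Z_{4,0}+\epsilon Z_{5,2},\\
Z_{l\varpi^4}(h)&=Z_{4,0}+\epsilon Z_{5,2},& Z_{l\varpi}(h\varpi^2)&=Z_{1,2}+\overline\epsilon Z_{4,0}.
\end{align*}
It follows that
\begin{equation}\label{hecke}
Z_l(h)=Z_l(h\varpi^4)+\epsilon Z_{l\varpi}(h\varpi^2)-Z_{l\varpi^4}(h).
\end{equation}
Square this and sum over $l$, $h$ and $\varpi$. For each $h$ there are $\gg\#\mathscr P$ choices of $\varpi$. The first two terms on the right involve $Z_{l'}(h')$ with $N(l'^2h')\le TH$. Each pair $(l',h')$ occurs $O(1)$ times, because $\varpi\mid h'$. Therefore
\[
\cQ(\gamma,\alpha;H)\lesssim T^{-1/4}\cQ(\gamma,\alpha;TH)+\frac1{\#\mathscr P}\sum_{\varpi\in\mathscr P}\cQ\big(\gamma(\varpi^4\,\cdot),\alpha;H\big).
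\]
We iterate this inequality. After $O(1)$ steps the first sequence is identically zero.
\end{proof}

\begin{proposition}\label{descent}
Let $\gamma_k,\alpha_a\lesssim1$ be supported on $N(k)\asymp K$ and on square-free $a$ with $N(a)\asymp A$. Suppose that $(k,a)=1$ whenever $\gamma_k\alpha_a\ne0$, and that $\alpha$ satisfies the hypothesis of Lemma \ref{amplify}. Then
\[
\cD(\gamma,\alpha;B)\lesssim KAB+T^{3/4}K^2A^2+T^{3/4}\sum_{N(n)\ll A}\Av\ R^2S\,\cD\Big(\gamma',\alpha';\frac B{TR^2S^2}\Big),
\]
where
\[
\gamma'_k=\gamma_{m^4k}\,\psi_{\nu_1}(k)\Big(\frac{N(m^4k)}K\Big)^{z_1},\qquad
\alpha'_a=\alpha_{na}\,\psi_{\nu_2}(a)\Big(\frac{N(na)}A\Big)^{z_2},\qquad R=N(m)^4 .
\]
For each $n$, $\Av$ is an average over $m,S,\nu_1,\nu_2,z_1,z_2$ with respect to a probability measure independent of $\gamma$ and $\alpha$. On its support $1\le S\le N(n)$, $\rad(\nu_j)\mid n$, $\Re z_j\ll1$ and $z_j\lesssim1$.
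\end{proposition}

\begin{proof}
By the triangle inequality we may restrict each of $k$ and $a$ to one class modulo $4$. At the end of the proof these restrictions are expanded in terms of $1$ and $\psi_{-1}$.

\emph{Step 1.} By positivity we pass to the Gaussian cutoff, and we open the square. Replace $a,a'$ by $da,da'$ with $(a,a')=1$. Remove the resulting condition $(b,d)=1$ by a M\"obius sum over $f\mid(b,d)$, and use \eqref{shift}. Lemma \ref{reciprocity} now applies, with $B/N(f)$ in place of $B$.

The frequency $h=0$ requires $a=a'=1$, which leaves $O(A)$ values of $d$. Since $g(0,c)$ is supported on fourth powers, this frequency contributes
\[
\lesssim AB\sum_{N(l)\ll K}(K/N(l))^{1/2}\ll KAB .
\]
The other frequencies may be truncated at
\[
N(l^2h)\le H:=\frac{K^2A^2N(f)}{N(d)^2B}\log^4X .
\]
Remove the condition $(a,a')=1$ by a M\"obius sum over $e\mid(a,a')$. Separate the variables with $\exp(-y)=\frac1{2\pi i}\int\Gamma(z)y^{-z}\,dz$, taken on $\Re z=1/\log X$ and truncated at $|\Im z|\le\log^2X$. Cauchy's inequality gives
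\begin{equation}\label{step1}
\cD(\gamma,\alpha;B)\lesssim KAB+\sum_{d,e}\sum_{f\mid d}\frac{BN(d)}{AN(f)}\Av\cQ(\gamma^{(1)},\overline{\alpha^{(1)}};H),
\end{equation}
where the average is over $z,z'$, and
\[
\gamma^{(1)}_k=\gamma_k\chi_{df}(k)(N(k)/K)^z,\qquad
\alpha^{(1)}_a=\one_{e\mid a}\,\alpha_{da}\chi_a^2(f)(N(da)/A)^{z'}.
\]

\emph{Step 2.} By Lemma \ref{amplify} we may replace $H$ by $TH$, and $\gamma^{(1)}$ by $\gamma^{(2)}=\gamma^{(1)}(m^4\,\cdot)$, gaining a factor $T^{-1/4}$. The sequence $\gamma^{(2)}$ is supported on $N(k)\asymp K/R$.

\emph{Step 3.} We run Step 1 in the opposite direction. Pass to the Gaussian cutoff in $\cQ$ and extract $d'=(a,a')$, which is a multiple of $e$. Remove the condition $(h,d')=1$ by a sum over $f'\mid(h,d')$, using \eqref{gauss}. Then apply Lemma \ref{reciprocity} in the form
\[
\Theta(H')=\frac{H'}{N(kk')N(aa')^{1/2}}\,\Delta\Big(\frac{N(kk'aa')}{H'}\Big),\qquad H'=\frac{TH}{N(f')}.
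\]
The frequency $b=0$ contributes $\lesssim TH$ for each of the $O(A/N(de))$ elements $d'$ in the support of $\alpha^{(1)}$. The other frequencies may be truncated at $N(b)\le B/(TR^2S^2)$, where $S=N(d'/f')$.

Remove the condition $(a,a')=1$ by a sum over $e'$. Separate the variables as before, and apply Cauchy's inequality for the positive kernel $\kappa_b$. Finally take $e'$ out of $a$, moving $\chi_{e'}(k)$ into the first sequence and discarding $|\chi_{e'}^2(b)|\le1$. With $n=dd'e'$ we obtain
\begin{equation}\label{step3}
\cQ(\gamma^{(2)},\overline{\alpha^{(1)}};TH)\lesssim\frac{THA}{N(de)}+\sum_{\substack{d',e'\\e\mid d'}}\sum_{f'\mid d'}\frac{THR^2N(dd')}{K^2AN(f')}\Av\cD\Big(\gamma',\alpha';\frac B{TR^2S^2}\Big),
\end{equation}
where $\gamma'$ and $\alpha'$ have the stated shape.

Now multiply \eqref{step3} by $T^{-1/4}BN(d)/(AN(f))$ and insert it in \eqref{step1}. The first term sums to $\lesssim T^{3/4}K^2A^2$. The coefficient of $\cD$ becomes $\lesssim T^{3/4}R^2S$. Each $n$ arises from $\lesssim1$ choices of $d,e,f,d',e',f'$, and the proposition follows.
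\end{proof}

\section{A mean value estimate}

\subsection{Good sequences}
Let $\alpha_a\lesssim1$ be supported on square-free $a$ with $N(a)\asymp A$. We call $\alpha$ \emph{good of length $A$} if there is $\nu_0\ne0$ such that
\begin{equation}\label{good}
\sum_a\alpha_{na}\psi_\nu(a)N(a)^{it}\lesssim(A/N(n))^{1/2}
\end{equation}
for all $n$, all real $t$ with $|t|\le X^{O(1)}$, and all $\nu$ for which $\nu\nu_0$ is not a fourth power. This property is preserved by complex conjugation and by multiplication by $\psi_\nu$. By Mellin inversion, it is preserved by multiplication by $w(N(a)/A)$ for a weight $w$. Moreover $\alpha(n\,\cdot)$ is good of length $A/N(n)$.

Let $\alpha$ be good of length $A$, and let
\[
\gamma_k=w(N(k)/L)\psi_\nu(k),\qquad u(k)=\gamma_k\sum_a\alpha_a\chi_a(k),
\]
where $w$ is a weight and $N(\rad(\nu))\le Q$. We write
\[
M_0(L,A,Q,B)=\frac1{LA}\sum_{0<N(b)\le B}\|u\|_b^2,\qquad
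M_1(L,A,Q,B)=\frac1{LA}\cD(\gamma,\alpha\overline{\tg};B)
\]
for any sums of these two shapes. When $M_j$ appears on the right of an inequality, the maximum is taken over all the sums produced by the argument. By \eqref{gauss}, $\tg(na)=\tg(n)\tg(a)\psi_{\pm n^2}(a)$, with a sign depending only on $n$. So the shape of $M_1$ is preserved when a factor is taken out of $a$.

\begin{proposition}\label{meanvalue}
We have $M_1(K,A,Q,B)\lesssim\Psi(K,A,Q,B)$, where
\[
\Psi(K,A,Q,B)=T\big(B+KA^{1/2}B^{1/4}+AB^{1/2}\big)+T^2A(BQ)^{1/4}K^{1/2}+T^3(AB)^{3/4}Q^{1/2}.
\]
\end{proposition}

The following two properties of $\Psi$ are checked term by term. If $K_1\le K$, $A_1\le A$, $B_1\le B$ and $B_1Q_1\le BQ$, then
\begin{equation}\label{mono1}
\Psi(K_1,A_1,Q_1,B_1)\le\Psi(K,A,Q,B).
\end{equation}
If $R\ge1$ and $1\le S\le V$, then
\begin{equation}\label{mono2}
RS\,\Psi\Big(\frac KR,\frac AV,QV,\frac B{R^2S^2}\Big)\le\Psi(K,A,Q,B).
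\end{equation}

\subsection{Two auxiliary estimates}
Poisson summation in $k$ interchanges $M_0$ and $M_1$.

\begin{lemma}\label{switch}
For $j\in\{0,1\}$ we have
\[
M_j(L,A,Q,B)\lesssim LB^{1/4}A^{-3/4}+\max\ \vartheta\,M_{1-j}(L_1,A_1,Q_1,B_1),\qquad\vartheta=\frac{LL_1}{EA_1B_1Q_1},
\]
where $E\ge1$, $EA_1\le A$, $EB_1\le B$, $B_1Q_1\le BQ$ and $\vartheta\lesssim1$. The first term can be omitted if a certain set of $\lesssim(AB)^{1/4}$ values of $b$ is deleted from the sum on the left.
\end{lemma}

\begin{proof}
There are $\lesssim1$ choices for the factor $\omega$ of $b$, and each can be absorbed into $\nu$ and $\alpha$. So we may take $b$ primary. Let $q=\rad(\nu)$, and let $\chi'$ be the component of $\psi_\nu$ modulo $q$. Take the factor $d=(a,bq)$ out of $a$. Write $b=mb_1$ with $m\mid(dq)^\infty$ and $(b_1,dq)=1$. Put $n=mq$ and $A'=A/N(d)$, and note that $d\mid n$. Each $b$ gives $\lesssim1$ values of $d$, and each $d$ gives $\lesssim1$ values of $m$.

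By Cauchy's inequality and \eqref{norm}, $M_j$ is $\lesssim\sum_dN(d)^{-1}\lesssim1$ times the largest of certain expressions
\begin{equation}\label{before}
\frac1{LA'}\sum_{b_1}\Big|\sum_{(a,b_1n)=1}\alpha'_a\big(\overline{\tg}(a)\chi_a^2(b_1)\big)^j\sum_{x\in\mz[i]}w\Big(\frac{N(x)}L\Big)\theta^{\lambda}(x)\theta(x)\theta^{b_1}(x)\chi_a(x)\Big|^2 .
\end{equation}
Here $(b_1,n)=1$, $B'/2<N(b_1)\le B'\le B/N(m)$, and $\alpha'$ is good of length $A'$. The function $\theta^\lambda$ is bounded and has period $\lambda^7$. The functions $\theta\in\cH(n,\chi'\chi_d\chi_m)$ and $\theta^{b_1}\in\cH(b_1,\chi_{b_1})$ have norm at most $1$. Only $\theta^{b_1}$ depends on $b_1$. We apply \eqref{poisson} modulo $\lambda^7nb_1a$.

The zero frequency vanishes unless $a=1$, $b_1$ is a fourth power, and $\chi'\chi_d\chi_m$ is principal. The last condition forces $d_1^3\mid m$, where $d_1=d/(d,q)$. The number of such triples $(d,m,b_1)$ is
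\[
\lesssim\sum_{N(d_1)\ll A}\big(B/N(d_1)^3\big)^{1/4}\ll(AB)^{1/4}.
\]
Each contributes $\lesssim L^2/(LA)$ to $M_j$. This gives the first term and the last assertion of the lemma.

Write the other frequencies as $h=\omega rk$ with $r=(h,n)$. Fix $\omega$, $r$ and the classes of $a,b_1,k$ modulo $\lambda^7$. Localize smoothly to $N(k)\asymp L_1$, and put $Q'=N(n/r)$. We may assume that $LL_1\lesssim A'B'Q'$. Expand $\overline{\hat\theta}$ in the basis $\theta_r$, and use \eqref{crt} together with $\chi_{b_1}(a)\chi_a(b_1)=\pm\chi_a^2(b_1)$. The complex conjugate of the Fourier transform is then
\[
N(rnb_1a)^{1/2}\,\psi_{\nu_1}(k)\,\theta_*^{b_1}(k)\,\psi_{\nu_2}(a)\,\overline{\tg}(a)\chi_a(kb_1^2)
\]
times a factor $\lesssim1$ independent of $a$ and $k$. Here $\rad(\nu_1)\mid n/r$, the $\nu_j$ do not depend on $b_1$, and $\theta_*^{b_1}\in\cH(b_1,\chi_{b_1})$ has norm at most $1$.

Expand the congruence conditions on $a$ and $k$ in the characters $\psi_\omega$. Separate $a,b_1,k$ in $\check w$ by Mellin inversion, and apply \eqref{dual}. For $j=0$, this bounds the contribution to \eqref{before} by
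\[
\frac1{LA'}\cdot\frac{L^2}{A'B'Q'}\cdot L_1A'\,M_1(L_1,A',Q',B'),
\]
which is the assertion with $E=1$.

For $j=1$ the Gauss sums cancel. We get the same bound with $M_0$, except that the condition $(a,b_1)=1$ remains. Remove it by a M\"obius sum over $e\mid(a,b_1)$, and take $e$ out of $a$. Write $b_1=m'b_2$ with $e\mid m'\mid e^\infty$ and $(b_2,e)=1$. The sequence $u$ now contains the factor $\chi_e(k)$, so \eqref{norm} gives $\|u\|_{b_1}=\|u\chi_{m'}\|_{b_2}$. With $E=N(e)$, each $e$ therefore produces $\lesssim E^{-1}M_0(L_1,A'/E,Q'E,B'/E)$. Summing over $e$ completes the proof.
\end{proof}

\begin{lemma}\label{free}
Let $\gamma_k,\alpha_a\lesssim1$ be supported on $N(k)\ll K$ and on square-free $a$ with $N(a)\ll A$. The primary fourth-power-free $b$ contribute $\lesssim KA(K+B^{1/2})(A+B)$ to $\cD(\gamma,\alpha;B)$.
\end{lemma}

\begin{proof}
For such $b$, each $r$ in \eqref{norm} divides $b/\rad(b)$. Put $r_0=\rad(r)$. Then $r\mid r_0^2$ and $b=b_1r_0^2d^2$, with $b_1$ and $d$ square-free. The term indexed by $r$ is at most
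\[
N(r)\Big|\sum_k\chi_d^2(k)\,\gamma_{rk}\chi_{b_1r_0^2}(k)\sum_{(a,d)=1}\alpha_a\chi_a(rkb_1^2)\Big|^2 .
\]
Remove the condition $(a,d)=1$ by a sum over $e\mid(a,d)$, and write $k=k_1l^2$ with $k_1$ square-free. By Cauchy's inequality, $e$ and $l$ may be taken outside the square at the cost of a factor $\lesssim N(l)$. Apply \eqref{ls2} first to $d$ and $k_1$, and then to $b_1$ and $a$. The total is
\[
\lesssim\sum_{r,e,l}N(r)N(l)\Big(\frac{B^{1/2}}{N(r_0)}+\frac K{N(r)}\Big)\frac K{N(rl^2)}\,(A+B)\frac A{N(e)},
\]
which gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{meanvalue}}
The sum is empty if $B<1$. We show that the proposition for $B\le B_0/T$, with all values of the other parameters, implies it for $B\le B_0$. Since $T=X^\eta$, only $O(1)$ such steps are needed. There are three cases.

\medskip
\noindent\emph{Case 1: $K\le(BQ)^{1/2}$ and $B\le A$.}
Write $b=\omega mb_1$, where $m$ is the product of the prime powers $\varpi^j\,\|\,b$ with $j\ge4$. Fix $\omega$ and $m$. By \eqref{norm},
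\[
\|v\|_b^2\le\sum_{r\mid m/\mathfrak f(m)}N(r)\big\|v(r\,\cdot)\psi_\omega\chi_m^*\one_{(\cdot,\,m/r)=1}\big\|_{b_1}^2 .
\]
Remove the coprimality condition by M\"obius inversion and \eqref{restrict}. The contribution of $m$ is then
\[
\lesssim\max_{K_1\le K}M_1\big(K_1,A,QN(\mathfrak f(m)),B/N(m)\big),
\]
where the sum is restricted to primary fourth-power-free $b_1$.

For $N(m)>T$, the induction hypothesis bounds this by $N(\mathfrak f(m)/m)^{1/4}\Psi(K,A,Q,B)$. The sum of $N(\mathfrak f(m)/m)^{1/4}$ over $m$ is $\lesssim1$, since its Euler factors are $1+O(N(\varpi)^{-1})$. For the $O(T)$ remaining values of $m$ we use Lemma \ref{free}. They contribute $\lesssim T(KA+AB^{1/2})$. This is acceptable because $K\le(BQ)^{1/4}K^{1/2}$.

\medskip
\noindent\emph{Case 2: $K\le(BQ)^{1/2}$ and $B>A$.}
We descend with $K$ fixed. Put $\beta=\alpha\overline{\tg}$. To arrange the coprimality required in Proposition \ref{descent}, take independent uniform random signs $\xi_\varpi$ and set
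\[
\gamma^\xi_k=\gamma_k\prod_{\varpi\mid k}(1+\xi_\varpi),\qquad\beta^\xi_a=\beta_a\prod_{\varpi\mid a}(1-\xi_\varpi).
\]
These sequences are $\lesssim1$, and $(k,a)=1$ whenever $\gamma^\xi_k\beta^\xi_a\ne0$. The hypothesis of Lemma \ref{amplify} fails with probability $O(\exp(-T^{1/5}))$, which is negligible. For $(k,a)=1$ we have $\mathbb E\,\gamma_k^\xi\beta_a^\xi=\gamma_k\beta_a$, and the other pairs do not contribute to $v_b$. By convexity, $\cD(\gamma,\beta;B)\le\mathbb E\,\cD(\gamma^\xi,\beta^\xi;B)$.

Apply Proposition \ref{descent} and take the expectation inside the average. Let $\gamma',\beta'$ be the sequences that the proposition forms from $\gamma,\beta$, and let $B'=B/(TR^2S^2)$. Apart from a factor $\lesssim1$ independent of $k$ and $a$, the signs multiply $\gamma'_k\beta'_a$ by
\[
\sumstar_{\substack{e_1\mid k\\(e_1,m)=1}}\ \sum_{e_2\mid a}\mu(e_2)\prod_{\varpi\mid e_1e_2}\xi_\varpi\qquad\text{when }(k,a)=1.
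\]
Products of signs over distinct sets of primes are orthogonal. So the expectation of the form on the right of Proposition \ref{descent} is
\[
\lesssim\sumstar_{e_1,e_2}\cD(\gamma'\one_{e_1\mid\cdot},\beta'\one_{e_2\mid\cdot};B').
\]
Take $e_2$ out of $a$, and apply \eqref{restrict} to $e_1$. For each $b$, a given $e=e_1/(e_1,b)$ arises from $\lesssim1$ values of $e_1$. The last sum is therefore
\[
\lesssim\sum_{e,e_2}\frac K{RN(e)}\cdot\frac A{N(ne_2)}\,M_1\Big(\frac K{RN(e)},\frac A{N(ne_2)},QN(ne_2),B'\Big).
\]
The induction hypothesis, \eqref{mono1} and \eqref{mono2} now give
\begin{align*}
M_1(K,A,Q,B)&\lesssim B+T^{3/4}KA+T^{3/4}\Psi(K,A,Q,B/T)\\
&\ll TB+T^{5/2}\big(KA+KA^{1/2}B^{1/4}+AB^{1/2}+A(BQ)^{1/4}K^{1/2}\big)\\
&\qquad+T^3(AB)^{3/4}Q^{1/2}.
\end{align*}
In the present case each of the four terms in the bracket is $\ll(AB)^{3/4}Q^{1/2}$, as required.

\medskip
\noindent\emph{Case 3: $K>(BQ)^{1/2}$.}
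We descend with the dual length fixed. We first estimate an arbitrary sum $M_0(L,A,Q,B)$ with $B\le B_0$.

Write $u=u^\flat+u^\sharp$, where $u^\sharp$ is the part supported on the $O(L^{1/4})$ elements $k$ for which $k\nu_0$ is a fourth power. We have $\kappa_b(k,k)\le N((b,k))$, so $\sum_{0<N(b)\le B}\kappa_b(k,k)\lesssim B$. The triangle inequality gives
\begin{equation}\label{sharp}
\sum_{0<N(b)\le B}\|u^\sharp\|_b^2\lesssim A^2BL^{1/2}.
\end{equation}
By \eqref{good}, $u^\flat\lesssim A^{1/2}$. Apply Proposition \ref{descent} with first sequence $A^{-1/2}u^\flat$ and second sequence $\one_{a=1}$. Only $n=1$ and $S=1$ occur. Then restore $u^\sharp(m^4\,\cdot)$, using the analogue of \eqref{sharp}. This yields
\[
M_0(L,A,Q,B)\lesssim B+ABL^{-1/2}+T^{3/4}L+T^{3/4}\max_{R\ge1}R\,M_0\Big(\frac LR,A,Q,\frac B{TR^2}\Big).
\]
By Lemma \ref{switch}, the induction hypothesis and \eqref{mono1},
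\[
M_0\Big(\frac LR,A,Q,\frac B{TR^2}\Big)\lesssim\frac LRB^{1/4}A^{-3/4}+\Psi\Big(\frac{ABQ}{LTR},A,Q,\frac B{TR^2}\Big).
\]
We also have $T^{3/4}\Psi(K'/T,A,Q,B/T)\le T^{5/4}AB^{1/2}+\Psi(K',A,Q,B)$ for every $K'$. Together with \eqref{mono2}, these bounds give
\begin{equation}\label{M0}
M_0(L,A,Q,B)\lesssim\Psi\Big(\frac{ABQ}L,A,Q,B\Big)+\frac{AB}{L^{1/2}}+T^{5/4}\big(L+AB^{1/2}+LB^{1/4}A^{-3/4}\big).
\end{equation}

Now apply Lemma \ref{switch} to $M_1(K,A,Q,B)$. Its first term is acceptable. We estimate the term $\vartheta M_0(L_1,A_1,Q_1,B_1)$ by \eqref{M0}. Put $K_1=A_1B_1Q_1/L_1=K/(E\vartheta)$. Every exponent of $K$ in $\Psi$ is at most $1$, and $\vartheta\lesssim1$. Hence
\[
\vartheta\,\Psi(K_1,A_1,Q_1,B_1)\lesssim\Psi(K,A,Q,B).
\]
Next,
\[
\vartheta A_1B_1L_1^{-1/2}\le\vartheta(A_1B_1K_1)^{1/2}\lesssim(ABK)^{1/2}\ll KA^{1/2}B^{1/4}+(AB)^{3/4}.
\]
Finally, $K>(BQ)^{1/2}$ implies $L_1\lesssim EA_1(BQ)^{1/2}$. Since $EA_1\le A$ and $EB_1\le B$, we get
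\begin{align*}
L_1+A_1B_1^{1/2}&\lesssim A(BQ)^{1/2}\le A(BQ)^{1/4}K^{1/2},\\
L_1B_1^{1/4}A_1^{-3/4}&\lesssim E^{3/4}A_1^{1/4}B^{3/4}Q^{1/2}\ll(AB)^{3/4}Q^{1/2}.
\end{align*}
Thus every term is $\lesssim\Psi(K,A,Q,B)$, and the induction is complete. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to sums of types I and II}
Choose $0<\delta<1/100$ so that $\hat\phi$ is supported in $[-4/3+5\delta,4/3-5\delta]$, and take $T=X^{\delta/6}$. Each element of $C(X)$ is a unit times a primary element. By \eqref{explicit}, it suffices to show that, for each of the four associates $\omega$ of $\lambda^7$,
\begin{equation}\label{goal}
\sumstar_c\Phi\Big(\frac{N(c)}X\Big)\sum_n\frac{\Lambda(n)\chi_n(\omega c)}{N(n)^{1/2}}\,\hat\phi\Big(\frac{\log N(n)}{\log X}\Big)\ll X .
\end{equation}

Insert a smooth dyadic partition in $N(n)$, and first consider $N(n)\ll X^{1/2}$. The powers $\varpi^j$ with $j\ge3$ contribute $O(X)$. For $j=1,2$, the identity $\mu^2(c)=\sum_{l^2\mid c}\mu(l)$ and \eqref{poisson} give
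\[
\sumstar_c\chi_\varpi^j(c)\Phi\Big(\frac{N(c)}X\Big)\lesssim\sum_l\min\Big(\frac X{N(l)^2},N(\varpi)^{1/2}\Big)\ll X^{1/2}N(\varpi)^{1/4}.
\]
These terms therefore contribute $\lesssim X^{7/8}$.

It remains to prove that, for every weight $W$ and $X^{1/2}\le Y\le X^{4/3-4\delta}$,
\begin{equation}\label{dyadic}
\sumstar_c\Phi\Big(\frac{N(c)}X\Big)\sum_n\Lambda(n)\chi_n(\omega c)W\Big(\frac{N(n)}Y\Big)\lesssim X^{1-\delta/4}Y^{1/2}.
\end{equation}
Put $V=YX^{\delta-1}$, so that $V\le\min(X,Y)^{1/3}$. If $V\ge1$, we use Vaughan's identity
\[
\Lambda=\Lambda_{\le V}+\mu_{\le V}*\log-\mu_{\le V}*\Lambda_{\le V}*1+\mu_{>V}*\Lambda_{>V}*1,
\]
in which the subscripts restrict the norm. After dyadic subdivision, the left side of \eqref{dyadic} splits into $\lesssim1$ sums
\[
\sumstar_c\Phi\Big(\frac{N(c)}X\Big)\sum_{a,b}\alpha_a\beta_b\,\chi_{ab}(\omega c)W\Big(\frac{N(ab)}Y\Big).
\]
Here $b$ is primary, $N(a)\asymp A$, $N(b)\asymp B$, $AB\asymp Y$ and $\alpha_a,\beta_b\lesssim1$. Each sum is of one of two types.
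\begin{itemize}
\item[$S_I$:] $A\ll V$, and $\beta$ is $1$ or $\log$.
\item[$S_{II}$:] $A\le B\ll X^{1-\delta}$. Each of $\alpha,\beta$ is a convolution of at most two of the functions $1,\mu,\Lambda$, each restricted to a subinterval of a dyadic range of norms.
\end{itemize}
If $V<1$, the sum is already of type II, with $\alpha_a=\one_{a=1}$.

\subsection{Estimation of $S_I$}
Fix $c$ modulo $\lambda^7$. By \eqref{recip}, $\chi_b(\omega c)$ is $\chi_c(b)$ times a function of $b$ modulo $\lambda^7$. Apply \eqref{poisson} in $b$, modulo $\lambda^7c$. Only the frequencies with $0<N(h)\lesssim X/B\ll X^\delta$ matter. By \eqref{gauss2},
\[
S_I\lesssim X^{1/2}\max_{0<N(h)\lesssim X^\delta}\ \sum_{N(a)\asymp A}\Big|\sum_c\tg(c)\overline\chi_c(a^3h)\,w_{a,h}\Big(\frac{N(c)}X\Big)\Big|
\]
for certain weights $w_{a,h}$. Here the characters modulo $\lambda^7$ have been absorbed into $h$. Now \eqref{kubota} gives
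\[
S_I\lesssim X^{1/2}\Big(X^{3/4}\max_h\sum_a|\rho(a^3h)|+X^{1/2+\delta/4}A^{7/4}\Big).
\]

To bound the residues we use \eqref{kubota} again, with a fixed non-negative weight and $L=X^{5/6}$. Write $a=a_1l^2$ with $a_1$ square-free, and apply Cauchy's inequality and \eqref{ls4} for each $l$. Since $A\ll X^{1/3}$, we obtain
\[
L^{3/4}\sum_a|\rho(a^3h)|\lesssim A^{1/2}L+L^{1/2}X^{\delta/4}A^{7/4}\ll A^{1/2}X^{5/6+\delta/4}.
\]
As $A\ll YX^{\delta-1}$, it follows that
\begin{equation}\label{typeI}
S_I\lesssim(AX)^{1/2}X^{23/24+\delta/4}\ll X^{23/24+\delta}Y^{1/2}.
\end{equation}

\subsection{Estimation of $S_{II}$}
We remove $W$ by Mellin inversion, which twists the coefficients by $N(\cdot)^{it}$. Insert $\mu^2(c)=\sum_{l^2\mid c}\mu(l)$. Since $\omega c$ is never a fourth power, \eqref{grh} shows that the sum over $a$ and $b$ is $\lesssim Y^{1/2}$ for every $c$. So the terms with $N(l)>X^\delta$ contribute $\lesssim X^{1-\delta}Y^{1/2}$.

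Fix $l$ with $N(l)\le X^\delta$, and put $L=X/N(l)^2$. Then $Y/L\le Y^{1/4}$. Take the powerful part $m$ out of $a$. We claim that the sequence
\[
\alpha^{(m)}_a=\mu^2(a)\one_{(a,m)=1}\,\alpha_{ma}
\]
is good of length $A_m=A/N(m)$, with $\nu_0=1$. To see this, write $\alpha=F_1*F_2$ with $F_j$ supported on norms $\asymp A_j$. In \eqref{good} we have
\[
\alpha_{mna}=\sum_{m_1m_2=mn}\ \sum_{a_1a_2=a}F_1(m_1a_1)F_2(m_2a_2).
\]
Remove the condition $(a_1,a_2)=1$ by a sum over $d\mid(a_1,a_2)$. By \eqref{grh}, the two resulting sums are $\lesssim(A_j/N(m_jd))^{1/2}$. Summing their product over $m_1$ and $d$ proves the claim.

Now put
\[
u(c)=\Phi\Big(\frac{N(c)}L\Big)\chi_m(c)\sum_a\alpha^{(m)}_a\chi_a(\omega l^2c).
\]
By \eqref{dual}, the pair $(l,m)$ contributes $\lesssim\sum_{N(b)\asymp B}\|u\|_b$ to $S_{II}$. The corresponding normalized sum of squares is at most a sum $M_0(L,A_m,N(m),O(B))$. Apply Lemma \ref{switch} to it. By Proposition \ref{meanvalue}, \eqref{mono1} and \eqref{mono2}, the second term in that lemma is
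\[
\lesssim\Psi(Y^{1/4},A,1,B)\ll T^3(B+Y^{3/4})\ll X^{1-\delta/2},
\]
where we have used $A\ll Y^{1/2}$. We apply Cauchy's inequality separately to the $\lesssim(A_mB)^{1/4}$ exceptional values of $b$ in Lemma \ref{switch} and to the remaining values. This gives
\[
\sum_{N(b)\asymp B}\|u\|_b\lesssim\big(LA_mBX^{1-\delta/2}\big)^{1/2}+LA_m^{1/2}B^{1/4}.
\]
The sum of $N(m)^{-1/2}$ over powerful $m$ is $\lesssim1$, and $B\gg Y^{1/2}\ge X^{1/4}$. Summing over $m$ and $l$, we conclude that
\begin{equation}\label{typeII}
S_{II}\lesssim\big(X^{1-\delta}+X^{1-\delta/4}+X^{15/16}\big)Y^{1/2}.
\end{equation}

\subsection{Conclusion}
The bounds \eqref{typeI} and \eqref{typeII} give \eqref{dyadic}, and hence \eqref{goal}. By \eqref{explicit},
\[
\sum_{c\in C(X)}\Big(S(\psi_{\lambda^7c},\phi)-\int_\mr\phi(x)\,dx\Big)\Phi\Big(\frac{N(c)}X\Big)\ll\frac X{\log X},
\]
where $c$ again runs over all of $C(X)$. Since $\sum_{c\in C(X)}\Phi(N(c)/X)\sim\#C(X)\asymp X$, Theorem \ref{main} follows. \qed

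\end{document}
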